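\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
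\newcommand{\rep}{\operatorname{mod}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{A Beilinson collection for toric sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every smooth complete toric variety we construct a full strong exceptional collection of line
bundles in the derived category of torus equivariant coherent sheaves. Thus King's conjecture, which
is false in its original form, holds equivariantly in every dimension, with no assumption of
positivity or projectivity. In dimension $n$ the collection has $n + 1$ blocks, its endomorphism
algebra is Koszul, and its dual collection consists of toric vector bundles. It provides a canonical
monad for every toric sheaf. The construction depends only on a simplicial complex, and we show that
a locally finite collection of this kind exists precisely for homology spheres.
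\end{abstract}

\section{Introduction}

Let $X$ be a smooth complete toric variety of dimension $n \geq 1$ over a field $\K$, with torus
$T$, invariant prime divisors $D_i$, $i \in V$, and canonical divisor $K_X = -\sum_i D_i$. By a
{\em toric sheaf} we mean a $T$-equivariant coherent sheaf. The equivariant line bundles are the
sheaves $\OO(a) = \OO_X(\sum_i a_i D_i)$ for $a \in \Z^V$. Perling's lifting functor \cite{Perling}
assembles the spaces $\Hom^T(\OO(a), \sh{F})$ into a graded module over the Cox ring, and it
exhibits the equivariant quasi-coherent sheaves as a reflective localization of the graded modules.
One would like to know whether the line bundles can be thinned out in such a way that, on the
derived level, this localization turns into an equivalence. This amounts to asking for a full strong
exceptional collection of line bundles. On $\PP^n$ such a collection is given by Beilinson's bundles
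$\OO, \dots, \OO(n)$ \cite{Beilinson}, taken with all their linearizations.

For the ordinary derived category of $X$, the existence of a full strong exceptional collection of
line bundles was conjectured by King \cite{King}. Hille and Perling \cite{HillePerling} found a
surface for which this fails, and Efimov \cite{Efimov} found Fano counterexamples. There are positive
results for special classes of varieties and stacks, see for instance \cite{BorisovHua},
\cite{Tomonaga}. The general results either give up line bundles and strongness, as in Kawamata's
theorem for projective $X$ \cite{Kawamata}, or replace the derived category of $X$ by one which is
glued from several birational models \cite{CoxCategory}. The equivariant derived category was studied
by Borisov and Orlov \cite{BorisovOrlov}. They construct full exceptional collections in it and prove
that it depends only on the PL type of the simplicial complex underlying the fan. Their equivalences
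can be used to transport Beilinson's collection from $\PP^n$ to $X$, but a priori the result
consists of complexes. This leaves open the equivariant form of King's conjecture, which asks for
line bundles.

In this note we prove the equivariant conjecture by an explicit formula. Let $D = \sum_i x_i D_i$ run
through all effective invariant divisors whose components have a common point, including $D = 0$,
and write $|D| = \sum_i x_i$. Our collection consists of the line bundles
\begin{equation}\label{formula}
\OO_X\Big(D + \Big\lfloor \frac{|D|}{n + 1} \Big\rfloor K_X\Big).
\end{equation}
It is infinite, as it must be, since the equivariant Grothendieck group has infinite rank. We prove
the following.
\begin{enumerate}
\item The line bundles (\ref{formula}) form a full strong exceptional collection in the bounded
derived category of toric sheaves. It has $n + 1$ blocks, indexed by the remainder of $|D|$ modulo
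$n + 1$. The same holds for complete toric orbifolds (Theorem \ref{maintheorem}).
\item Each member has nonzero morphisms to and from only finitely many others. For the toric stack
of an arbitrary simplicial complex, a full strong exceptional collection of line bundles with this
finiteness property exists if and only if the complex is a homology sphere (Theorem \ref{converse}).
\item The endomorphism algebra is Koszul of global dimension $n$. The dual collection is a full
strong exceptional collection of toric vector bundles, which generalize the bundles $\Omega^r(r)$ on
$\PP^n$ (Theorem \ref{koszul}).
\item Every toric sheaf is the cohomology of a unique minimal complex of sums of the bundles
(\ref{formula}), and the terms of this complex are given by Beilinson's formula (Theorem \ref{monad}).
\end{enumerate}
These are statements about the equivariant category. They do not decide whether every smooth
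projective toric variety has a tilting bundle in the ordinary sense (see Remark \ref{notperiodic}).

The divisors $D$ correspond to the monomials of the Stanley--Reisner ring of the fan. The bundles
$\OO_X(D)$ form a strong exceptional collection which is not full. We twist it by a high multiple
of $K_X$ and then move its members back, block by block, with the inverse Serre functor. As the
multiple grows, the result stabilizes to (\ref{formula}). Moving blocks in this way is the method of
helices \cite{BondalPolishchuk}, \cite{Hille}, \cite{BridgelandStern}, and related mutations of line
bundles on toric stacks appear in \cite{Tomonaga}. Our proof of Koszulity also follows the idea of
\cite{BondalPolishchuk}. The new point is that every complete simplicial fan carries such a helix of
line bundles.

\section{Preliminaries}

\begin{sub}
Throughout, $\Delta$ is a simplicial complex with finite nonempty vertex set $V$. The empty set
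counts as a face, and $n$ is the largest cardinality of a face. For $I \subseteq V$ we denote by
$\Delta_I$ the subcomplex of faces contained in $I$. Homology and cohomology have coefficients in
$\K$, and a complex is {\em acyclic} if its reduced homology vanishes. The complex $\{\emptyset\}$
has reduced homology $\K$ in degree $-1$.

We order $\Z^V$ componentwise, write $e_i$ for its standard basis, and put $\one = \sum_i e_i$. For
$c \in \Z^V$ we set $|c| = \sum_i c_i$, $\supp c = \{i \mid c_i \neq 0\}$, and
$c_I = \sum_{i \in I} c_i e_i$.
\end{sub}

\begin{sub}\label{category}
Let $S = \K[z_i \mid i \in V]$ with its $\Z^V$-grading, and let $G = \mathbb{G}_m^V$. For
$\tau \in \Delta$, let $\hat{U}_\tau \subseteq \operatorname{Spec} S$ be the open set on which
$z_i \neq 0$ for all $i \notin \tau$, and put $\hat{X} = \bigcup_{\tau \in \Delta} \hat{U}_\tau$. We
write $\D$ for the bounded derived category of $G$-equivariant coherent sheaves on $\hat{X}$, and
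$\OO(a)$ for the sheaf of the shifted module $S(a)$. The complement of $\hat{X}$ has codimension at
least two, so every equivariant line bundle is of this form for a unique $a \in \Z^V$.

For $A \subseteq \Z^V$ we denote by $\gen{A}$ the smallest strictly full triangulated subcategory of
$\D$ which contains $\OO(a)$ for all $a \in A$. Every equivariant coherent sheaf on $\hat{X}$ comes
from a finitely generated graded $S$-module. Hence Hilbert's syzygy theorem gives $\gen{\Z^V} = \D$.
\end{sub}

\begin{sub}\label{toriccase}
Suppose that $\Delta$ is the complex of the fan of a smooth complete toric variety $X$. Then
$\hat{X} \rightarrow X$ is Cox's quotient presentation \cite{Cox}, which is a principal bundle for
the kernel of $G \rightarrow T$. Therefore $\D$ is the bounded derived category of toric sheaves on
$X$, and $\OO(a)$ corresponds to $\OO_X(\sum_i a_i D_i)$ with its natural linearization. In the same
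way, if $\Delta$ comes from any complete simplicial fan, then $\D$ is the equivariant derived
category of each toric orbifold with this fan.
\end{sub}

\begin{sub}\label{cohomology}
For $a, b \in \Z^V$ we have the well-known formula (compare \cite{EMS}, \cite{BorisovHua})
\begin{equation}\label{extformula}
\Ext^p_\D\big(\OO(a), \OO(b)\big) \cong \widetilde{H}^{p - 1}(\Delta_I), \qquad
I = \{i \in V \mid a_i > b_i\}.
\end{equation}
We recall the reason. The left hand side is the component of degree $b - a$ of
$H^p(\hat{X}, \OO)$, which we compute by the \v{C}ech complex of the sets $\hat{U}_\tau$ for the
maximal faces $\tau$. For any face $\tau$, the space $\Gamma(\hat{U}_\tau, \OO)_{b - a}$ is $\K$ if
$\tau \cap I = \emptyset$ and zero otherwise. So we obtain the cochain complex of a simplex relative
to the nerve of the cover of $\Delta_I$ by the simplices $\tau \cap I$, and (\ref{extformula})
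follows. This also shows that multiplication by a monomial induces an isomorphism between two such
Ext groups whenever they belong to the same set $I$.
\end{sub}

\begin{sub}
We call $\Delta$ a {\em homology sphere} if for every face $\tau$, including the empty one, the
reduced homology of the link $\lk \tau$ is one-dimensional and lies in degree $n - 1 - |\tau|$. Then
all maximal faces have $n$ elements, and the links of the other faces are again homology spheres.
The complex of a complete simplicial fan triangulates a sphere, so it is a homology sphere over every
field. We will use the following standard form of Alexander duality.
\end{sub}

\begin{lemma}\label{spherelemma}
The complex $\Delta$ is a homology sphere if and only if its total reduced homology is
one-dimensional and $\Delta_{V \setminus \tau}$ is acyclic for every nonempty face $\tau$.
\end{lemma}

\begin{proof}
For disjoint sets $\tau, \upsilon$ whose union is a face, let $L(\tau, \upsilon)$ be the complex of
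those faces of $\lk \tau$ which do not meet $\upsilon$. If $v \notin \tau \cup \upsilon$ and
$\tau \cup \upsilon \cup v$ is a face, then the augmented chain complexes form an exact sequence
\begin{equation}\label{linksequence}
0 \longrightarrow C_\bullet L(\tau, \upsilon \cup v) \longrightarrow C_\bullet L(\tau, \upsilon)
\longrightarrow C_{\bullet - 1} L(\tau \cup v, \upsilon) \longrightarrow 0.
\end{equation}

Assume the two conditions, and let $s - 1$ be the degree of the reduced homology of $\Delta$. By
(\ref{linksequence}) and induction on $|\tau|$, all $L(\tau, \upsilon)$ with
$\upsilon \neq \emptyset$ are acyclic. Taking $\upsilon = \emptyset$ in (\ref{linksequence}), we see
inductively that $\lk \tau$ has one-dimensional reduced homology, in degree $s - 1 - |\tau|$. For a
maximal face this degree is $-1$, so $s = n$.

Conversely, let $\Delta$ be a homology sphere. We claim that every maximal face occurs in its
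fundamental cycle. For $n = 1$ the complex consists of two points and the claim is clear. For
$n \geq 2$ it is connected. If a vertex $v$ occurs in the cycle, then the image of the cycle in
$C_{n - 2}(\lk v)$ is a nonzero cycle. By induction all maximal faces through $v$ occur, and hence so
do all neighbours of $v$. This proves the claim. Applying it to the links, we find that for
$\upsilon = \emptyset$ the second map in (\ref{linksequence}) is an isomorphism on homology. So all
$L(\tau, v)$ are acyclic. By induction on $|\upsilon|$, all $L(\tau, \upsilon)$ with
$\upsilon \neq \emptyset$ are acyclic, and $L(\emptyset, \upsilon) = \Delta_{V \setminus \upsilon}$.
\end{proof}

\begin{sub}\label{exceptional}
A {\em strong exceptional collection} is a totally ordered, possibly infinite, family of objects
$E_\alpha$ such that $\operatorname{End}(E_\alpha) = \K$, $\Hom(E_\alpha, E_\beta) = 0$ for
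$\alpha > \beta$, and $\Ext^p(E_\alpha, E_\beta) = 0$ for all $\alpha, \beta$ and $p \neq 0$. It is
{\em full} if it generates $\D$ as a triangulated category. A {\em block} is a set of consecutive
members with no nonzero morphisms between distinct ones.

We also recall the following. If $R, J \subseteq \Z^V$ satisfy $\Ext^\bullet(\OO(b), \OO(a)) = 0$
for all $b \in R$ and $a \in J$, then every $F \in \gen{R \cup J}$ lies in a triangle
$F_R \rightarrow F \rightarrow F_J$ with $F_R \in \gen{R}$ and $F_J \in \gen{J}$. If in addition
$\Ext^\bullet(F, \OO(a)) = 0$ for all $a \in J$, then $\Hom(F_J, F_J) = \Hom(F, F_J) = 0$, and so
$F \in \gen{R}$.
\end{sub}

\begin{sub}\label{tilting}
We call $A \subseteq \Z^V$, and the corresponding family of line bundles, {\em locally finite} if
every element of $A$ is comparable to only finitely many others. For such $A$, let $\rep A$ be the
category of contravariant functors from the poset $A$ to $\K$-vector spaces which have finite total
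dimension. For $a \in A$ it contains a simple object $L_a$, its projective cover $P_a$, and its
injective hull $I_a$. These are constant with value $\K$ on $\{a\}$, on $\{b \leq a\}$, and on
$\{b \geq a\}$, respectively, and zero elsewhere.

The support of any object lies in a finite downward closed subset and in a finite upward closed
subset. Hence every object has finite projective and injective resolutions. As for finite posets
(see \cite{Happel}), the Nakayama functor $P_a \mapsto I_a$ therefore induces a {\em Serre functor}
on $D^b(\rep A)$, that is, an autoequivalence $\mathbb{S}$ with natural isomorphisms
$\Hom(F, F')^* \cong \Hom(F', \mathbb{S} F)$.

The space $\Hom(\OO(a), \OO(b))$ is spanned by $z^{b - a}$ if $a \leq b$ and is zero otherwise. So
replacing $P_a$ by $\OO(a)$ in bounded complexes of projectives defines an exact functor
\begin{equation*}
\Psi : D^b(\rep A) \longrightarrow \D.
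\end{equation*}
If the $\OO(a)$, $a \in A$, form a strong exceptional collection, then $\Psi$ is fully faithful, by
induction on the lengths of the complexes. If the collection is also full, then $\Psi$ is an
equivalence.
\end{sub}

\section{The exceptional collection}

We begin with an elementary observation which holds for every simplicial complex.

\begin{lemma}\label{koszullemma}
For $c \in \N^V$ we have $\OO(c) \in \gen{c_\tau \mid \tau \in \Delta}$.
\end{lemma}

\begin{proof}
We use induction on the size of $I = \supp c$. If $I$ is a face, there is nothing to show. Otherwise
the monomials $z_i^{c_i}$, $i \in I$, have no common zero on $\hat{X}$. Their Koszul complex then
resolves $\OO(c)$ by sums of the bundles $\OO(c_J)$ with $J \subsetneq I$. The induction hypothesis
applies to these, and $(c_J)_\tau = c_{J \cap \tau}$.
\end{proof}

Consider the vectors $x \in \N^V$ whose support is a face. For two of them, the set $I$ in
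(\ref{extformula}) is a face, so their line bundles form a strong exceptional collection. By the
lemma it generates $\gen{\N^V}$. The next example shows that this is not enough.

\begin{example}
For $\PP^1$ we get the bundles $\OO(p, 0)$ and $\OO(0, p)$ with $p \geq 0$. The torus weights of
their fibres at a given fixed point lie in a half-line, and so do those of the derived fibres of all
objects which they generate. Beilinson's collection consists instead of the $\OO(a_1, a_2)$ with
$a_1 + a_2 \in \{0, 1\}$. It arises from the first collection by subtracting
$\lfloor p / 2 \rfloor$ from both coordinates.
\end{example}

For the rest of this section we assume that $\Delta$ is a homology sphere. In particular, $V$ is not
a face.

\begin{definition}
For $a \in \Z^V$ put $\mu(a) = \min_i a_i$. The {\em helix} of $\Delta$ is the set
\begin{equation*}
\HH := \big\{a \in \Z^V \mid \{i \mid a_i > \mu(a)\} \in \Delta\big\}.
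\end{equation*}
Its elements are the vectors $a = x + j \one$ with $x \in \N^V$, $\supp x \in \Delta$, and
$j \in \Z$. Here necessarily $j = \mu(a)$, and we define
\begin{equation*}
\deg a := |x| + (n + 1) j.
\end{equation*}
For $s \in \Z$ we set $\C(s) := \{a \in \HH \mid s \leq \deg a \leq s + n\}$, and we write $\C$ for
$\C(0)$.
\end{definition}

Thus $\C$ consists of the vectors $x - \lfloor |x| / (n + 1) \rfloor \one$, as in (\ref{formula}).
The helix is stable under adding $\pm\one$, and $\deg(a + \one) = \deg a + n + 1$. Only finitely many
of its elements have given values of $\mu$ and $\deg$.

\begin{proposition}\label{helixprop}
Let $a, b \in \HH$.
\begin{enumerate}[(i)]
\item\label{helixi} If $a \leq b$, then $\deg b - \deg a \geq \mu(b) - \mu(a) \geq 0$. If moreover
$a \neq b$, then $\deg b > \deg a$.
\item\label{helixii} We have
\begin{equation*}
\Ext^p\big(\OO(a), \OO(b)\big) \cong
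\begin{cases}
\K & \text{if $p = 0$ and $a \leq b$,} \\
\K & \text{if $p = n$ and $b + \one \leq a$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{helixi}) Write $a = x + \mu(a) \one$ and $b = y + \mu(b) \one$. Clearly
$t := \mu(b) - \mu(a) \geq 0$. We sum the inequalities $x_i \leq y_i + t$ over $\supp x$, which has
at most $n$ elements, and obtain $|x| \leq |y| + nt$. Hence
$\deg b - \deg a = |y| - |x| + (n + 1) t \geq t$. If the degrees agree, then $t = 0$, $x \leq y$, and
$|x| = |y|$, so $a = b$.

(\ref{helixii}) Let $I = \{i \mid a_i > b_i\}$. If $\mu(a) \leq \mu(b)$, then $I$ is contained in
$\{i \mid a_i > \mu(a)\}$ and thus is a face. If $\mu(a) > \mu(b)$, then $V \setminus I$ is contained
in $\{i \mid b_i > \mu(b)\}$ and thus is a face. A nonempty simplex is acyclic, so by Lemma
\ref{spherelemma} the complex $\Delta_I$ is acyclic in both cases, unless $I = \emptyset$ or $I = V$.
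These exceptions mean $a \leq b$ and $b + \one \leq a$, respectively. Now apply (\ref{extformula}).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{maintheorem}
Let $\Delta$ be a homology sphere and $s \in \Z$. Then the line bundles $\OO(a)$, $a \in \C(s)$,
ordered by degree, form a locally finite full strong exceptional collection in $\D$. The members of
each of the $n + 1$ degrees form a block.

In particular, on every smooth complete toric variety and on every complete toric orbifold, the line
bundles (\ref{formula}) form a full strong exceptional collection in the bounded derived category of
equivariant coherent sheaves.
\end{theorem}

\begin{proof}
If $a, b \in \HH$ and $b + \one \leq a$, then $\deg a \geq \deg b + n + 1$ by Proposition
\ref{helixprop} (\ref{helixi}). This cannot happen within $\C(s)$. So Proposition \ref{helixprop}
shows that the collection is strong exceptional and that each degree is a block. For comparable
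$a, b \in \C(s)$ it gives $|\mu(a) - \mu(b)| \leq n$, which implies local finiteness.

It remains to prove fullness. Choose an integer $q \geq 0$ such that $t_0 := -(n + 1) q \leq s$.
We work inside the finite set
\begin{equation*}
B := \{a \in \HH \mid \mu(a) \geq -q, \ \deg a \leq s + n\}.
\end{equation*}
For $t_0 \leq t \leq s$ we put
\begin{equation*}
B_t := \big\{a \in B \mid \deg a \geq t, \text{ and } \big(\mu(a) = -q \text{ or }
\deg a \leq t + n\big)\big\}.
\end{equation*}
Then $B_s \subseteq \C(s)$. At the other end, every $a \in B$ has degree at least $t_0$, and degree at
least $t_0 + n + 1$ if $\mu(a) > -q$. So with $m := s + n + (n + 1) q$ we have
\begin{equation*}
B_{t_0} = \{x - q \one \mid x \in \N^V, \ \supp x \in \Delta, \ |x| \leq m\}.
\end{equation*}
Let $\sh{A} = \gen{B_{t_0}}$. Applying Lemma \ref{koszullemma} to $c + q \one$ and twisting back, we
obtain:
\begin{equation}\label{criterion}
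\text{if $c \geq -q \one$ and $\sum_{i \in \tau} (c_i + q) \leq m$ for all $\tau \in \Delta$, then
$\OO(c) \in \sh{A}$.}
\end{equation}
This applies to every $a = x + j \one \in B$, because $j + q \geq 0$ and therefore
\begin{equation*}
\sum_{i \in \tau} (a_i + q) \leq |x| + n (j + q) \leq \deg a + (n + 1) q \leq m.
\end{equation*}
Hence $\gen{B_t} \subseteq \sh{A}$ for all $t$.

We show by induction on $t$ that equality holds. Suppose that $\gen{B_t} = \sh{A}$ and $t < s$. Let
$J$ be the set of elements of degree $t$ in $B_t$, and let $R = B_t \setminus J$. By definition, both
$R$ and $J + \one$ are contained in $B_{t + 1}$. So we only have to show that
$\OO(a) \in \gen{B_{t + 1}}$ for every $a \in J$.

First let $a \in J$ and $b \in R$. We cannot have $b \leq a$, since $\deg b > \deg a$. Neither can
we have $a + \one \leq b$, since this would give both $\mu(b) > -q$ and $\deg b \geq t + n + 1$,
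contrary to $b \in B_t$. Thus $\Ext^\bullet(\OO(b), \OO(a)) = 0$, and \ref{exceptional} applies to
$R$ and $J$.

Now fix $a \in J$. By Proposition \ref{helixprop} (\ref{helixii}) there is a triangle
\begin{equation*}
\OO(a + \one)[-n] \xrightarrow{\ \phi\ } \OO(a) \longrightarrow F
\end{equation*}
with $\phi \neq 0$. Both $a$ and $a + \one$ lie in $B$, so $F \in \sh{A} = \gen{R \cup J}$. For
$a' \in J$ consider the map
\begin{equation*}
\phi^* : \Ext^\bullet\big(\OO(a), \OO(a')\big) \longrightarrow
\Ext^\bullet\big(\OO(a + \one)[-n], \OO(a')\big).
\end{equation*}
By Proposition \ref{helixprop}, both sides vanish if $a' \neq a$. If $a' = a$, both sides are
one-dimensional and $\phi^*$ sends the identity to $\phi$. Thus $\Ext^\bullet(F, \OO(a')) = 0$ for
all $a' \in J$, and $F \in \gen{R}$ by \ref{exceptional}. The triangle shows that
$\OO(a) \in \gen{B_{t + 1}}$, which completes the induction.

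We conclude that $\sh{A} = \gen{B_s} \subseteq \gen{\C(s)}$ for all large $q$. Finally, let
$c \in \Z^V$ be arbitrary. The sums in (\ref{criterion}) are at most $nq + n \max_i |c_i|$, whereas
$m = (n + 1) q + s + n$. So (\ref{criterion}) applies to $c$ once $q$ is large enough. Hence
$\gen{\C(s)}$ contains all line bundles, and it equals $\D$ by \ref{category}. The last assertion
follows from \ref{toriccase}.
\end{proof}

\begin{example}
For $\PP^n$, every proper subset of $V$ is a face. So $\HH = \Z^{n + 1}$ and $\deg a = |a|$, and we
recover Beilinson's collection. For a smooth complete toric surface with cyclically ordered divisors
$D_i$, the collection consists of the bundles
\begin{equation*}
\OO_X\Big(p D_i + p' D_{i + 1} + \Big\lfloor \frac{p + p'}{3} \Big\rfloor K_X\Big), \qquad
p, p' \geq 0.
\end{equation*}
This includes the surface of \cite{HillePerling}.
\end{example}

\begin{remark}
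The collection is permuted by all automorphisms of $\Delta$. Moreover, Proposition \ref{helixprop}
gives $\Ext^p(\OO(a), \OO(b + j \one)) = 0$ for $a, b \in \C$, $j \geq 0$, and $p > 0$. So the helix
has the vanishing property of the geometric helices of \cite{BridgelandStern}, even though $-K_X$
need not be nef.
\end{remark}

\begin{remark}\label{notperiodic}
To descend to the ordinary derived category of $X$, the collection would have to be stable under
twisting by the characters of $T$. This happens only for $X = \PP^n$. Indeed, $0 \in \C$, and the
divisor of a general character attains its smallest coefficient at a single $D_i$. So this divisor
lies in $\HH$ only if $|V| = n + 1$.
\end{remark}

\section{Duality}

We first show that the hypothesis of Theorem \ref{maintheorem} cannot be weakened.

\begin{theorem}\label{converse}
For a simplicial complex $\Delta$ the following are equivalent.
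\begin{enumerate}[(i)]
\item\label{conversei} $\Delta$ is a homology sphere over $\K$.
\item\label{converseii} $\D$ has a locally finite full strong exceptional collection of line bundles.
\item\label{converseiii} $\D$ has a Serre functor.
\end{enumerate}
In this case the Serre functor is given by $F \mapsto F \otimes \OO(-\one)[n]$.
\end{theorem}

\begin{proof}
Theorem \ref{maintheorem} shows that (\ref{conversei}) implies (\ref{converseii}), and by
\ref{tilting}, (\ref{converseii}) implies (\ref{converseiii}).

Let $\mathbb{S}$ be a Serre functor and put $W = \mathbb{S} \OO$. Every object of $\D$ is a perfect
complex, so we have natural isomorphisms
\begin{equation*}
\Hom(F, F')^* \cong \Hom(\OO, F^\vee \otimes F')^* \cong \Hom(F^\vee \otimes F', W) \cong
\Hom(F', F \otimes W),
\end{equation*}
where duals and tensor products are derived. Thus $\mathbb{S} F \cong F \otimes W$. Since
$\mathbb{S}$ is essentially surjective, there is an $F$ with $F \otimes W \cong \OO$. So all derived
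fibres of $W$ have total dimension one. As $\hat{X}$ is connected, $W \cong \OO(w)[d]$ for some
$w \in \Z^V$ and $d \in \Z$. Therefore
\begin{equation}\label{serre}
\Ext^p\big(\OO, \OO(c)\big)^* \cong \Ext^{d - p}\big(\OO(c), \OO(w)\big)
\end{equation}
for all $c$. Given $I \subseteq V$, take $c_i \ll 0$ for $i \in I$ and $c_i \gg 0$ otherwise. Then
(\ref{extformula}) turns (\ref{serre}) into
\begin{equation*}
\widetilde{H}^{p - 1}(\Delta_I)^* \cong \widetilde{H}^{d - p - 1}(\Delta_{V \setminus I}).
\end{equation*}
For $I = \emptyset$ this says that the reduced cohomology of $\Delta$ is $\K$ in degree $d - 1$. For
a nonempty face $I$ it says that $\Delta_{V \setminus I}$ is acyclic. By Lemma \ref{spherelemma},
$\Delta$ is a homology sphere, and $d = n$.

To find $w$, fix $i$, take $c_j \gg 0$ for $j \neq i$, and set $p = 0$ in (\ref{serre}). The left
hand side is nonzero exactly when $c_i \geq 0$. As $\Delta_{V \setminus \{i\}}$ is acyclic, the right
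hand side is nonzero exactly when $c_i > w_i$. Hence $w_i = -1$.
\end{proof}

\begin{sub}\label{injectives}
From now on $\Delta$ is a homology sphere. By Theorem \ref{maintheorem} and \ref{tilting} we have an
equivalence $\Psi : D^b(\rep \C) \rightarrow \D$ with $\Psi(P_a) = \OO(a)$. Equivalences commute with
Serre functors, so $\Psi(I_a) \cong \OO(a - \one)[n]$. The endomorphism algebra of our collection is
the incidence algebra of $\C$, and we grade it by giving the relation $b \leq a$ the degree
$\deg a - \deg b$. It is {\em Koszul} if $\Ext^p(L_a, L_b) = 0$ whenever $p \neq \deg a - \deg b$.
\end{sub}

\begin{theorem}\label{koszul}
For $a \in \C$ put $\sh{E}_a := \Psi(L_a)[-\deg a]$.
\begin{enumerate}[(i)]
\item\label{koszuli} Each $\sh{E}_a$ is an equivariant vector bundle.
\item\label{koszulii} The $\sh{E}_a$, ordered by decreasing degree, form a full strong exceptional
collection in $\D$.
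\item\label{koszuliii} The incidence algebra of $\C$ is Koszul of global dimension $n$. For
$r = \deg a$ there is an exact sequence
\begin{equation*}
0 \longrightarrow \sh{E}_a \longrightarrow \sh{F}_r \longrightarrow \cdots \longrightarrow \sh{F}_1
\longrightarrow \sh{F}_0 = \OO(a) \longrightarrow 0,
\end{equation*}
where $\sh{F}_p$ is a finite sum of line bundles $\OO(b)$ with $b \in \C$ and $\deg b = r - p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The degree is strictly monotone on $\C$. Hence the $p$-th term of the minimal projective resolution
of $L_a$ is a sum of objects $P_b$ with $b \leq a$ and $\deg b \leq r - p$. In particular,
\begin{equation}\label{upperbound}
\Ext^p(L_a, L_b) \neq 0 \quad \text{implies} \quad b \leq a \text{ and } p \leq \deg a - \deg b,
\end{equation}
and $\Psi(L_a)$ is represented by a complex $\sh{F}_r \rightarrow \cdots \rightarrow \sh{F}_0$ of
vector bundles in degrees $-r, \dots, 0$. Dually, the minimal injective resolution of $L_a$ has
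length at most $n - r$. By \ref{injectives}, each $\Psi(I_b)$ is a sheaf placed in degree $-n$. So
$\Psi(L_a)$ has no cohomology sheaves in degrees greater than $-n + (n - r) = -r$. The complex
$\sh{F}_\bullet$ is therefore exact except at its left end. It follows that it splits locally, and
that the kernel $\sh{E}_a$ at the left end is locally free. This proves (\ref{koszuli}).

Next, we have
\begin{equation*}
\Ext^p(\sh{E}_a, \sh{E}_b) \cong \Ext^{p + \deg a - \deg b}(L_a, L_b).
\end{equation*}
The left hand side vanishes for $p < 0$ by (\ref{koszuli}), and the right hand side vanishes for
$p > 0$ by (\ref{upperbound}). For $p = 0$ both sides vanish unless $b \leq a$, and they equal $\K$
for $b = a$. Since the simple objects generate $D^b(\rep \C)$, we get (\ref{koszulii}). The same
vanishing gives Koszulity, and hence the description of the $\sh{F}_p$. Finally, $\sh{E}_a \neq 0$
implies $\sh{F}_r \neq 0$, so $L_a$ has projective dimension $\deg a$. The largest value $n$ is
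attained for $a = n e_i$.
\end{proof}

\begin{example}
Let $X$ be a smooth complete toric variety and $a = e_i$. By Proposition \ref{helixprop}
(\ref{helixi}), an element $b < a$ of $\C$ has degree $0$ and $\mu(b) \in \{0, -1\}$. So either
$b = 0$, or $b = e_i - \sum_{j \notin \sigma} e_j$ for a maximal face $\sigma$ containing $i$. We get
\begin{equation*}
0 \longrightarrow \sh{E}_a \longrightarrow \OO_X \oplus \bigoplus_{\sigma \ni i}
\OO_X\Big(D_i - \sum_{j \notin \sigma} D_j\Big) \longrightarrow \OO_X(D_i) \longrightarrow 0,
\end{equation*}
and the rank of $\sh{E}_a$ is the number of fixed points on $D_i$. For $\PP^n$ this is the Euler
sequence. More generally, on $\PP^n$ the sequences in Theorem \ref{koszul} are truncated Koszul
complexes, and $\sh{E}_a$ is a linearization of $\Omega^r(r)$.
\end{example}

\section{The case of toric varieties}

We now spell out what the preceding results say about individual toric sheaves. As in
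\cite{Perling}, we take $\K$ to be algebraically closed.

\begin{sub}\label{lifting}
Let $X$ be a smooth complete toric variety and $\sh{F}$ a toric sheaf. The lifting of $\sh{F}$ in the
sense of \cite{Perling} is the $\Z^V$-graded $S$-module $\widehat{\sh{F}}$ with components
$\widehat{\sh{F}}_c = \Hom^T(\OO(-c), \sh{F})$. Its right derived modules have the components
$\widehat{\sh{F}}^{(p)}_c = \Ext^p_\D(\OO(-c), \sh{F})$. If $\sh{F}$ is reflexive, with increasing
Klyachko filtrations $E^i(\,\cdot\,)$ \cite{Klyachko}, then
$\widehat{\sh{F}}_c = \bigcap_i E^i(c_i)$ by \cite{Perling}.

We call a complex of sums of the $\OO(a)$ {\em minimal} if no component of its differential between
two of the line bundle summands is an isomorphism.
\end{sub}

\begin{theorem}\label{monad}
Let $X$ be a smooth complete toric variety of dimension $n$.
\begin{enumerate}[(i)]
\item\label{monadi} There is an equivalence $\Phi$ from the bounded derived category of toric sheaves
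on $X$ to $D^b(\rep \C)$ such that $H^p(\Phi \sh{F})_a \cong \widehat{\sh{F}}^{(p)}_{-a}$ for every
toric sheaf $\sh{F}$. In particular, only finitely many of the spaces
$\widehat{\sh{F}}^{(p)}_{-a}$ with $a \in \C$ are nonzero.
\item\label{monadii} For every toric sheaf $\sh{F}$ there is a minimal bounded complex
$\sh{M}^\bullet$ of finite sums of the $\OO(a)$, $a \in \C$, whose only cohomology is $\sh{F}$ in
degree zero. It is unique up to isomorphism, and
\begin{equation*}
\sh{M}^p \cong \bigoplus_{a \in \C} H^{p + n - \deg a}\big(X, \sh{E}_a^\vee \otimes \sh{F}(K_X)\big)^T
\otimes_\K \OO(a).
\end{equation*}
In particular, $\sh{M}^p = 0$ for $|p| > n$.
\item\label{monadiii} If $\widehat{\sh{F}}^{(p)}_{-a} = 0$ for all $p > 0$ and $a \in \C$, then
$\sh{M}^\bullet$ is a resolution of $\sh{F}$ of length at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{monadi}) Let $\Phi$ be a quasi-inverse of $\Psi$. Then
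$H^p(\Phi \sh{F})_a = \Hom(P_a, \Phi \sh{F}[p]) \cong \Ext^p(\OO(a), \sh{F})$.

(\ref{monadii}) The complexes in question correspond under $\Psi$ to the minimal bounded complexes
of projectives which represent $\Phi \sh{F}$. Such a complex is obtained from any bounded projective
resolution by splitting off contractible summands. It is unique, because a homotopy equivalence
between minimal complexes is an isomorphism. Applying $\Hom(-, L_a)$ to it gives a complex with zero
differential. So the multiplicity of $P_a$ in degree $p$ is the dimension of
\begin{equation*}
\Hom\big(\Phi \sh{F}, L_a[-p]\big) \cong \Ext^{\deg a - p}(\sh{F}, \sh{E}_a) \cong
\Ext^{p + n - \deg a}\big(\sh{E}_a, \sh{F} \otimes \OO(-\one)\big)^*,
\end{equation*}
where the second isomorphism comes from Theorem \ref{converse}. As $\sh{E}_a$ is locally free, this
is the stated formula. The bound on $p$ follows from $0 \leq \deg a \leq n$.

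(\ref{monadiii}) In this case $\Phi \sh{F}$ is an object of $\rep \C$, and $\sh{M}^\bullet$
corresponds to its minimal projective resolution.
\end{proof}

The existence of such complexes extends to varieties with quotient singularities.

\begin{corollary}
Let $X$ be a complete simplicial toric variety of dimension $n$. Then every toric sheaf on $X$ is the
only cohomology of a complex in degrees $-n, \dots, n$ whose terms are finite sums of the rank one
reflexive sheaves (\ref{formula}).
\end{corollary}

\begin{proof}
Taking local invariants along $\hat{X} \rightarrow X$ is an exact and essentially surjective functor
from $G$-equivariant coherent sheaves on $\hat{X}$ to toric sheaves on $X$, and it sends $\OO(a)$ to
$\OO_X(\sum_i a_i D_i)$ (see \cite{Cox}, \cite{PerlingTrautmann}). The proof of Theorem \ref{monad}
(\ref{monadii}) takes place in $\D$, where Serre duality shows that $\Ext^p$ between sheaves vanishes
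for $p > n$. It therefore gives a complex of the required form for every equivariant coherent sheaf
on $\hat{X}$, and we apply the functor to this complex.
\end{proof}

\end{document}
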